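\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathbin{\mathfrak{m}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ap}{\mathcal{A}_+}
\newcommand{\App}{\mathcal{A}_{+}^{-1}}
\newcommand{\Bpp}{\mathcal{B}_{+}^{-1}}
\newcommand{\Asa}{\mathcal{A}_{\mathrm{sa}}}
\newcommand{\Bsa}{\mathcal{B}_{\mathrm{sa}}}

\begin{document}

\title[Preservers of the norm of means]{A short proof for preservers of the
norm of means between positive cones of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li, Moln\'ar and Wong showed that a surjection between the positive
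definite cones of unital $C^*$-algebras which preserves the norm of the
arithmetic or the geometric mean is the restriction of a Jordan
$*$-isomorphism. For the harmonic mean they obtained this for $AW^*$-algebras
and for commutative algebras. We give one short proof for all three means and
all unital $C^*$-algebras. The main step is an elementary argument showing that
an order isomorphism of the cones which fixes the positive scalars is additive.
Apart from textbook facts, we quote only Kadison's theorem on unital linear
order isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

By the Mazur--Ulam theorem \cite{MU}, the norms of differences determine the
affine structure of a real normed space. The cone $\App$ of positive invertible
elements of a unital $C^*$-algebra $\A$ is not closed under differences, but it
is closed under means, and one may ask what the norms of means determine.
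Dong, Li, Moln\'ar and Wong \cite{DLMW} studied this question for
\begin{itemize}
\item the \textit{arithmetic mean} $A\nabla B=(A+B)/2$,
\item the \textit{geometric mean}
      $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$,
\item the \textit{harmonic mean} $A!B=2(A^{-1}+B^{-1})^{-1}$.
\end{itemize}
The following is their main result \cite[Theorem 1.2]{DLMW}, with one
restriction removed. For the harmonic mean they require the algebras to be both
$AW^*$-algebras or both commutative, and they pose the general case as an open
problem.

\begin{theorem}\label{T:main}
Let $\mm$ be one of the means $\nabla$, $\#$, $!$, and let $\phi$ map $\App$
onto $\Bpp$, where $\A$ and $\B$ are unital $C^*$-algebras. The identity
\begin{equation}\label{E:main}
\|\phi(A)\mm\phi(B)\|=\|A\mm B\|,\quad A,B\in\App,
\end{equation}
holds if and only if $\phi$ is the restriction of a Jordan $*$-isomorphism from
$\A$ onto $\B$.
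\end{theorem}

In \cite{DLMW} each mean has its own proof. For the arithmetic mean, order and
orthogonality are recovered first, homogeneity follows from a spectral
argument, and then the description of Thompson isometries by Hatori and
Moln\'ar \cite{HM} is applied. The geometric case is quoted from Chabbabi,
Mbekhta and Moln\'ar \cite{CMM}, where it rests on a considerably harder
characterization of the order. The harmonic case needs the projections of
$AW^*$-algebras, or a theorem of Sch\"affer \cite{Sch79} on cones of continuous
functions.

Later, Chetcuti and Healey \cite{CH2} treated all symmetric Kubo--Ando means on
$AW^*$-algebras. Recently, Hatori and Oi \cite[Theorem 3.3]{HO} gave a short
proof for the arithmetic mean on positive semidefinite cones, valid also
without units. They recover $\|A-B\|$ from the norms of sums and use a
reflection argument of Mazur--Ulam type.

These proofs use the mean to recover more than the order, namely
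orthogonality, homogeneity or distances. We use it only to see that $\phi$ is
an order isomorphism fixing the positive scalars. Lemma \ref{L:key} shows that
this suffices: homogeneity and additivity both follow from the fact that the
half-space $\{X:\omega(X)<t\}$ of a pure state $\omega$ is directed upwards.
It then remains to express the order through the norm of each mean, which
takes a single test element. For the geometric mean we write this element down
explicitly in Lemma \ref{L:geo}, replacing \cite[Lemma 9]{CMM} by a few lines
of functional calculus.

Lemma \ref{L:key} has close predecessors. Sch\"affer \cite[Theorem B]{Sch78}
proved that positively homogeneous order isomorphisms between the open cones of
order unit spaces are linear. He also showed that homogeneity on one ray is
enough if one of the spaces is separable and complete
\cite[Corollary A1]{Sch78}; see \cite[Section 5]{LGI} for both statements.
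Thus Lemma \ref{L:key} is known for separable algebras, and by
\cite[Corollary 8.4]{Sch79} for commutative ones. Pure states appear in the
proof of Sch\"affer's Theorem B by Roelands and Tiersma
\cite[Theorem 4.9]{RT}, who first extend the map to semicontinuous affine
functions. Arbitrary order isomorphisms between the self-adjoint parts of
unital $C^*$-algebras are described by El Khatiri \cite{ElK} through regular
monotone completions. Our proof uses none of these results.

Section \ref{S:2} contains the whole proof, followed by an application to other
means. We do not consider the separate results of \cite[Section 3]{DLMW} on
nonsurjective maps between sets of functions.

\section{Order isomorphisms and preservers of the norm of means}\label{S:2}

Throughout, $\A$ and $\B$ are unital $C^*$-algebras with identity $I$. We write
$\Asa$ and $\Ap$ for the sets of self-adjoint and of positive elements of $\A$.
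An \textit{order isomorphism} is a bijection $\phi$ such that $A\le B$ if and
only if $\phi(A)\le\phi(B)$.

We use the following standard facts. Inversion reverses the order on $\App$,
and the square root is increasing and norm continuous on $\Ap$. Each of the
three means is increasing in both variables and satisfies $A\mm A=A$; see
\cite{KA}. A positive functional dominated by a pure state is a multiple of it.
For self-adjoint $X,Y$, we have $X\le Y$ if and only if $\omega(X)\le\omega(Y)$
for every pure state $\omega$.

A \textit{Jordan $*$-isomorphism} is a linear bijection $J:\A\to\B$ preserving
adjoints and squares. Such a map is unital and isometric, satisfies
$J(ABA)=J(A)J(B)J(A)$, and commutes with the continuous functional calculus of
self-adjoint elements. Hence
\begin{equation}\label{E:J}
J(A\mm B)=J(A)\mm J(B),\quad A,B\in\App,
\end{equation}
for each of the three means. We pass from linear maps to Jordan maps by the
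following classical result.

\begin{proposition}[Kadison {\cite[Corollary 5]{Kad}}]\label{P:Kad}
The complex linear extension of a real linear order isomorphism
$J:\Asa\to\Bsa$ with $J(I)=I$ is a Jordan $*$-isomorphism.
\end{proposition}

Our first lemma is a form of the well-known description of extreme points by
upper envelopes (see \cite[\S I.4]{Alf}). We include its proof.

\begin{lemma}\label{L:pure}
Let $\omega$ be a pure state of $\B$, and let $X,Y\in\Bsa$ satisfy
$\omega(X)<t$ and $\omega(Y)<t$. Then there is $W\in\Bsa$ with $W\ge X$,
$W\ge Y$ and $\omega(W)<t$.
\end{lemma}

\begin{proof}
The formula
\[
p(U,V)=\inf\{\omega(W): W\in\Bsa,\ W\ge U,\ W\ge V\}
\]
defines a finite sublinear functional on $\Bsa\times\Bsa$. By the Hahn--Banach
theorem, there are real linear functionals $f,g$ on $\Bsa$ such that
$f(U)+g(V)\le p(U,V)$ for all $U,V$, with equality at $(X,Y)$. If $U\le0$, then
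$p(U,0)\le 0$ and $p(0,U)\le0$, so $f$ and $g$ are positive. Moreover,
$f(U)+g(U)\le p(U,U)=\omega(U)$ for all $U$, so $f+g=\omega$ by linearity.
Since $\omega$ is pure, $f=\theta\omega$ and $g=(1-\theta)\omega$ for some
$\theta\in[0,1]$. Therefore $p(X,Y)=\theta\omega(X)+(1-\theta)\omega(Y)<t$.
\end{proof}

The next lemma is the main step. It does not involve any mean.

\begin{lemma}\label{L:key}
Every order isomorphism $\phi:\App\to\Bpp$ with $\phi(tI)=tI$ for all $t>0$
extends to a Jordan $*$-isomorphism from $\A$ onto $\B$.
\end{lemma}

\begin{proof}
Note that $\phi^{-1}$ satisfies the same hypotheses as $\phi$.

\textit{Homogeneity.} Let $A\in\App$ and $\lambda>1$, and put
$C=\phi(\lambda A)$. We claim that $C\le\lambda\phi(A)$. Otherwise, there are a
pure state $\omega$ of $\B$ and numbers $t>0$ and $\epsilon\in(0,1)$ with
\[
\omega(\phi(A))<t\quad\text{and}\quad \lambda t\le(1-\epsilon)\omega(C).
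\]
The element $Y=\epsilon^{-1}(\lambda tI-(1-\epsilon)C)$ has $\omega(Y)\le0<t$.
By Lemma \ref{L:pure}, there is $W$ with $W\ge\phi(A)$, $W\ge Y$ and
$\omega(W)<t$. In particular $W\in\Bpp$, so $W=\phi(D)$ for some $D\ge A$.
From $\lambda D\ge\lambda A$ and $\lambda D\ge D$ we see that $\phi(\lambda D)$
dominates both $C$ and $W$. Hence
\[
\phi(\lambda D)\ \ge\ (1-\epsilon)C+\epsilon W\ \ge\ (1-\epsilon)C+\epsilon Y
\ =\ \lambda tI\ =\ \phi(\lambda tI).
\]
Thus $D\ge tI$, and so $W\ge\phi(tI)=tI$. This contradicts $\omega(W)<t$ and
proves the claim.

Applied to $\phi^{-1}$, the claim gives
$\phi^{-1}(\lambda\phi(A))\le\lambda A$, that is, $\lambda\phi(A)\le C$.
So $\phi(\lambda A)=\lambda\phi(A)$ for all $A\in\App$ and $\lambda>1$.
Replacing $A$ by $A/\lambda$, we obtain this identity for all $\lambda>0$.

\textit{Additivity.} Let $A,B\in\App$, let $\omega$ be a pure state of $\B$,
and put $s=\omega(\phi(A))>0$ and $t=\omega(\phi(B))>0$. Given $r>1$,
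Lemma \ref{L:pure} yields $W$ with $W\ge\phi(A)/s$, $W\ge\phi(B)/t$ and
$\omega(W)<r$. Again $W=\phi(D)$ for some $D\in\App$. By homogeneity, $A\le sD$
and $B\le tD$, and therefore
\[
\phi(A+B)\le\phi((s+t)D)=(s+t)W.
\]
Applying $\omega$ and letting $r\downarrow1$, we get
$\omega(\phi(A+B))\le s+t$. As $\omega$ was arbitrary,
$\phi(A+B)\le\phi(A)+\phi(B)$. The same inequality for $\phi^{-1}$ gives
$\phi^{-1}(\phi(A)+\phi(B))\le A+B$. Hence $\phi(A+B)=\phi(A)+\phi(B)$.

\textit{Extension.} Since $\Asa=\App-\App$ and $\Bsa=\Bpp-\Bpp$, the formula
$J(A-B)=\phi(A)-\phi(B)$ now defines a real linear map of $\Asa$ onto $\Bsa$
which extends $\phi$. It is unital, and $J(A-B)\ge0$ if and only if $A-B\ge0$.
Thus $J$ is an order isomorphism, and Proposition \ref{P:Kad} applies.
\end{proof}

As in \cite{CH1}, we say that $\mm$ has the \textit{order-determining
property} if, in every unital $C^*$-algebra $\A$ and for all $A,B\in\App$,
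\begin{equation}\label{E:OD}
A\le B\quad\Longleftrightarrow\quad
\|A\mm X\|\le\|B\mm X\|\ \text{ for all } X\in\App .
\end{equation}
The following reduction is the one made in \cite{DLMW}, now combined with
Lemma \ref{L:key}.

\begin{corollary}\label{C:red}
If $\mm$ has the order-determining property, then every surjection
$\phi:\App\to\Bpp$ satisfying \eqref{E:main} extends to a Jordan
$*$-isomorphism.
\end{corollary}

\begin{proof}
By \eqref{E:main}, \eqref{E:OD} and surjectivity, $A\le B$ is equivalent to
$\phi(A)\le\phi(B)$. So $\phi$ is injective, and it is an order isomorphism.
Taking $B=A$ in \eqref{E:main} gives $\|\phi(A)\|=\|A\|$. In either cone, $tI$
is the greatest element of norm at most $t$. Hence $\phi(tI)=tI$ for all $t>0$,
and Lemma \ref{L:key} applies.
\end{proof}

We now verify \eqref{E:OD} for the three means. In each case the implication
from left to right follows from the monotonicity of the mean, so we prove only
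the converse.

\subsection{The norm of the arithmetic mean}

Here the test element is that of \cite[Lemma 2.6]{DLMW}.

\begin{lemma}\label{L:ari}
The arithmetic mean has the order-determining property.
\end{lemma}

\begin{proof}
Assume the right side of \eqref{E:OD}, and take $X=tI-B$ with $t>\|B\|$. Then
$\|A+X\|\le\|B+X\|=t$. Hence $A+tI-B\le tI$, that is, $A\le B$.
\end{proof}

\subsection{The norm of the geometric mean}

The next statement is contained in \cite[Lemma 9]{CMM}. For $AW^*$-algebras it
can be proved by testing against spectral projections of $A^{-1}-B^{-1}$, as in
\cite{CH2}. We use a positive part instead, together with the Riccati equation
for the geometric mean, so that no projections are needed.

\begin{lemma}\label{L:geo}
The geometric mean has the order-determining property.
\end{lemma}

\begin{proof}
For fixed $A\in\App$, the formula defining $A\#X$ makes sense for all
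$X\in\Ap$. It is increasing and norm continuous in $X$, and
$A\#(sX)=s^{1/2}(A\#X)$ for $s>0$. Since
$A^{-1/2}(DA^{-1}D)A^{-1/2}=(A^{-1/2}DA^{-1/2})^2$, we also have
\begin{equation}\label{E:Ric}
A\#(DA^{-1}D)=D,\quad A\in\App,\ D\in\Ap.
\end{equation}

Suppose that $A\not\le B$. Then $B^{-1}\not\le A^{-1}$. Since $\Ap$ is closed,
there is $s\in(0,1)$ such that $H=sB^{-1}-A^{-1}$ has a nonzero positive part
$D=H_+$. Put $X=DA^{-1}D$. From $DHD=D^3\ge0$ we get $X\le sDB^{-1}D$. Using
\eqref{E:Ric} for $A$ and for $B$, we obtain
\[
A\#X=D\quad\text{and}\quad B\#X\le B\#(sDB^{-1}D)=s^{1/2}D.
\]
Thus $\|B\#X\|<\|A\#X\|$. By continuity, this remains true with
$X+\delta I\in\App$ in place of $X$ for small $\delta>0$. So the right side of
\eqref{E:OD} fails.
\end{proof}

\subsection{The norm of the harmonic mean}

Here the test element is that of \cite[Lemma 2.10]{DLMW}.

\begin{lemma}\label{L:har}
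The harmonic mean has the order-determining property.
\end{lemma}

\begin{proof}
Assume the right side of \eqref{E:OD}, and take $X=(tI-B^{-1})^{-1}$ with
$t>\|B^{-1}\|$. Then $B!X=(2/t)I$, so $A!X\le(2/t)I$. Inverting gives
$A^{-1}+tI-B^{-1}\ge tI$. Hence $A^{-1}\ge B^{-1}$, that is, $A\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A Jordan $*$-isomorphism is isometric and satisfies \eqref{E:J}, so its
restriction to $\App$ satisfies \eqref{E:main}. The converse follows from
Corollary \ref{C:red} and Lemmas \ref{L:ari}, \ref{L:geo} and \ref{L:har}.
\end{proof}

\subsection{The norm of other Kubo--Ando means}

We close with an application which, unlike the proof above, relies on a recent
result. A Kubo--Ando mean \cite{KA} has the form
\[
A\mm B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},
\]
where $f:(0,\infty)\to(0,\infty)$ is operator monotone and $f(1)=1$. It is
\textit{symmetric} if $A\mm B=B\mm A$ always holds. Chetcuti and Healey
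\cite[Theorem 6]{CH1} proved that every symmetric Kubo--Ando mean satisfies
\eqref{E:OD} in every unital $C^*$-algebra. In \cite[Problem 1]{CH2} they
record the corresponding preserver problem, and they solve it for
$AW^*$-algebras. Lemma \ref{L:key} settles it in general.

\begin{corollary}
Theorem \ref{T:main} holds for every symmetric Kubo--Ando mean $\mm$.
\end{corollary}

\begin{proof}
The formula above gives \eqref{E:J} and $A\mm A=A$. The first identity proves
sufficiency. The second, together with \eqref{E:OD}, is all that the proof of
Corollary \ref{C:red} requires of $\mm$.
\end{proof}

\end{document}
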